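\documentclass{amsart}
\usepackage{amssymb}

\title{Multigraded Hilbert Schemes of Noncommutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fit}{Fit}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

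\begin{abstract}
We show that the multigraded Hilbert functor of a strongly noetherian algebra is represented by a scheme, for every grading by a group and every Hilbert function. The scheme is quasiprojective for strongly noetherian connected graded algebras and their filtered deformations. This unifies and extends existence theorems of Haiman--Sturmfels and Artin--Zhang. Conversely, a connected graded algebra whose Hilbert functors are schemes must be strongly noetherian. The proof also answers a question of Piontkovski.
\end{abstract}

\maketitle

\section{Introduction}

Haiman and Sturmfels \cite[Theorem 1.1]{HS} proved that the homogeneous ideals with a prescribed Hilbert function in a polynomial ring form a quasiprojective scheme, whatever degrees in an abelian group are assigned to the variables. Their proof uses initial monomial ideals, and it extends to enveloping algebras \cite[\S6.3]{HS}. We prove the theorem for algebras that need have no theory of monomials. Among connected graded algebras over a field, we determine exactly those for which it holds.

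Let $k$ be a commutative ring and $S=\bigoplus_{a\in A}S_a$ an associative $k$-algebra graded by a group $A$. We write $A$ additively, but it need not be abelian. The components $S_a$ need not be finite over $k$. Throughout, $R$ denotes a commutative $k$-algebra, $K$ denotes a field over $k$, and unadorned tensor products are over $k$. Fields count as principal ideal domains.

Fix a finitely generated graded left $S$-module $T$ and a function $h\colon A\to\N$. The {\em Hilbert functor} $H_T^h$ assigns to $R$ the set of homogeneous $R\otimes S$-submodules $L\subseteq R\otimes T$ for which every $(R\otimes T_a)/L_a$ is locally free of rank $h(a)$ over $R$. For $T=S$ these are left ideals.

The algebra $S$ is {\em strongly noetherian} if $R\otimes S$ is left and right noetherian for every noetherian $R$; see \cite{ASZ}. We call $S$ {\em generically projective} if, for every domain $R$ of finite type over $k$ and every finitely generated left $R\otimes S$-module $M$, there is $0\ne f\in R$ such that $M_f$ is projective over $R_f$.

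\begin{theorem}\label{t:main}
Let $k$ be noetherian and $S$ strongly noetherian. For every grading of $S$ and all $T$ and $h$, the functor $H_T^h$ is represented by a quasicompact scheme with an ample invertible sheaf. This scheme is quasiprojective over $k$ if $S_0$ is a finitely generated algebra, or if $S$ is generically projective. It is projective if $S_0$ is a finite $k$-module.
\end{theorem}

\begin{corollary}\label{c:filtered}
Let $k$ be noetherian. Suppose that the algebra $S$ has an exhaustive $\N$-filtration by finite $k$-modules such that $\gr S$ is strongly noetherian. Then $H_T^h$ is quasiprojective over $k$ for every grading of $S$ and all $T$ and $h$.
\end{corollary}

The grading need not be compatible with the filtration. Taking $S=\Z[x_1,\ldots,x_n]$ and changing the base recovers \cite[Theorem 1.1]{HS} over any ground ring.

The closest earlier result is due to Artin and Zhang \cite[Theorem E4.3]{AZ}. They proved projectivity for strongly noetherian $\N$-graded algebras with finite components. As pointed out in \cite[\S1]{HS}, their theorem does not cover gradings with infinite components. For the trivial grading of a finitely generated algebra, the Hilbert scheme goes back to Nori \cite{No}.

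The strongly noetherian hypothesis is also necessary. Call an algebra over a field $k$ {\em connected graded} if it is $\N$-graded, with finite-dimensional components and with $k$ in degree zero.

\begin{theorem}\label{t:converse}
For a connected graded algebra $S$ over a field $k$, the following are equivalent.
\begin{itemize}
\item[(a)] $S$ is strongly noetherian.
\item[(b)] For every grading of $S$ by a group, every finitely generated graded left or right module $T$, and every $h$, the functor $H_T^h$ is a quasiprojective scheme.
\item[(c)] For the given grading and $T=S\oplus S$, both as a left and as a right module, every $H_T^h$ is a scheme.
\item[(d)] $R\otimes S$ is left and right noetherian for every principal ideal domain $R$.
\item[(e)] For every $h$, the homogeneous one-sided ideals of $\bar k\otimes S$ whose quotients have Hilbert function $h$ are generated in bounded degrees.
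\end{itemize}
\end{theorem}

Condition (c) imposes no finiteness on the scheme, and $S$ is not assumed to be noetherian. Failures of representability were known for particular algebras that are not strongly noetherian \cite{Ro,KRS}; see also \cite{NS}. Theorem~\ref{t:converse} shows that such a failure always occurs.

Piontkovski \cite[Question 3.15]{Pi} asked whether every {\em Artin--Zhang algebra} over an algebraically closed field is strongly noetherian. These algebras satisfy the one-sided form of (e). Our proof that (e) implies (a) treats each side separately, so the answer is yes.

Outside the strongly noetherian class, there is a criterion for each individual Hilbert function.

\begin{theorem}\label{t:single}
Let $k$ be a field. Suppose that $K\otimes S$ is left and right noetherian for every field $K$, and that $S_0$ is a finitely generated algebra. For given $T$ and $h$, the following are equivalent.
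\begin{itemize}
\item[(a)] $H_T^h$ is a scheme.
\item[(b)] $H_T^h$ is a quasiprojective scheme.
\item[(c)] There is a finite set $D\subseteq A$ such that, for every field $K$, every $L\in H_T^h(K)$ is generated in degrees $D$.
\end{itemize}
\end{theorem}

In Section~\ref{s:general} we work with the modules with operators of \cite{HS}. We bound the degrees of generators, and show that such a bound suffices for representability when the components are finite. Section~\ref{s:construct} reduces Theorem~\ref{t:main} to that case, at the cost of a ground ring that is not known to be noetherian. A finite generation theorem for algebras with a polynomial identity then controls this ground ring. Theorems~\ref{t:converse} and~\ref{t:single} are proved in Section~\ref{s:converse}, and Section~\ref{s:other} treats group actions and modules over categories. Unlike the method of \cite{HS}, ours gives no algorithm for finding a sufficient set of degrees.

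We close the introduction with examples showing the scope of the hypotheses.

\begin{example}
Three-dimensional Sklyanin algebras are strongly noetherian \cite[\S4]{ASZ}. Adjoin a central variable to one of them. Corollary~\ref{c:filtered} applies to the resulting algebra, filtered by total degree. In particular, it applies to the $\Z$-grading in which the original generators have degree $1$ and the new variable has degree $-1$. Every component of this grading is infinite-dimensional.
\end{example}

\begin{example}
The scheme in Theorem~\ref{t:main} need not be of finite type, even if $S$ is finitely presented. Let $k$ be a field of characteristic zero, and let $S$ be generated by invertible elements $x,t$ with $txt^{-1}=x+1$. Then $S$ is a skew Laurent polynomial ring in $t$ over
\[
C=k[x][(x+n)^{-1}:n\in\Z],
\]
so it is strongly noetherian. Set $\deg x=0$, $\deg t=1$, and $h(a)=1$ for all $a$. The homogeneous left ideals of $R\otimes S$ are the sums $\bigoplus_a t^aI$, with $I$ an ideal of $R\otimes C$. Hence $H_S^h=\Spec C$, which is not of finite type. We do not know whether the scheme in Theorem~\ref{t:main} is always noetherian.
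\end{example}

\begin{example}
One cannot replace $S\oplus S$ by $S$ in Theorem~\ref{t:converse}(c). Let $S=k\gen{x,y}/(xy,y^2)$, with basis $x^n,yx^{n-1}$ in degree $n\ge1$. The left ideal $yk[x]$ is not finitely generated. On the right, $S$ is finite over $k[x]$, so its Hilbert functors of right ideals are projective by Theorems~\ref{t:bounded} and~\ref{t:embed} below.

Now consider left ideals. If $h(n)=0$ for some $n\ge0$, only finitely many degrees matter, and $H_S^h$ is projective. Otherwise, let $L\in H_S^h(R)$ and $\alpha x^n+\beta yx^{n-1}\in L$. Multiplying by $x$ and $y$ shows that $\alpha$ kills the quotient in degree $n+1$, so $\alpha=0$. Thus $h$ determines $L$, and $H_S^h$ is a point or empty.
\end{example}

\section{A general criterion for Hilbert schemes}\label{s:general}

We use the setting of \cite[\S2]{HS}. Here $A$ is any set, $T=\bigoplus_{a\in A}T_a$ is a $k$-module, and we are given sets of operators $F_{ab}\subseteq\Hom_k(T_a,T_b)$, closed under composition and containing the identities. A {\em submodule} of $R\otimes T$ is a homogeneous $R$-submodule stable under the operators. The words {\em generated} and {\em noetherian} refer to such submodules. We call $T$ {\em locally finite} if every $T_a$ is a finite $k$-module. A graded $S$-module is an example of this setting, with $F_{ba}$ consisting of the multiplications by elements of $S_{a-b}$.

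Fix $h$ and define $H=H_T^h$ as before. For $D\subseteq A$, let $H_D$ be the Hilbert functor of $T_D=\bigoplus_{a\in D}T_a$, with the operators between degrees in $D$. Then $H=\varprojlim H_D$, where $D$ runs over finite sets. For a submodule $L_D\subseteq R\otimes T_D$, write $\gen{L_D}$ for the submodule of $R\otimes T$ that it generates. Its restriction to $D$ is $L_D$, and the quotient by it commutes with base change.

Following the notation of \cite[\S3]{HS}, we consider this condition on a finite set $D$:
\begin{itemize}
\item[(g)] $L=\gen{L_D}$ for every field $K$ and every $L\in H(K)$.
\end{itemize}
We call a finite set $E$ {\em persistent} if $\gen{L_E}\in H(R)$ for every $R$ and every $L_E\in H_E(R)$.

\begin{theorem}\label{t:bounded}
Let $k$ be noetherian, and suppose that $R\otimes T$ is noetherian for every principal ideal domain $R$. Then for every $h$, some finite set $D$ satisfies {\rm(g)}.
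\end{theorem}

\begin{theorem}\label{t:embed}
Let $k$ be arbitrary and $T$ locally finite. If $D$ satisfies {\rm(g)}, then $H\to H_D$ is a closed embedding. If in addition $k$ is noetherian, then a persistent set exists.
\end{theorem}

It will be essential that the first theorem does not require local finiteness, and that the closed embedding in the second does not require a noetherian ground ring.

\begin{remark}\label{r:grass}
For any $k$-module $M$, the locally free quotients of rank $m$ are parametrized by a separated scheme $\Gr(M,m)$ \cite[I, \S9.7]{EGA}. It is covered by the affine charts on which $m$ given elements of $M$ form a basis, and it is projective if $M$ is finite. For finite $D$, the functor $H_D$ is a closed subscheme of $\prod_{a\in D}\Gr(T_a,h(a))$. Indeed, it is defined by the vanishing of maps into the universal locally free quotients.
\end{remark}

\begin{remark}\label{r:nak}
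A surjection $M\to M'$ of $R$-modules is an isomorphism if $M'$ is locally free of rank $m$ and $M$ is finite with fibers of dimension at most $m$. For the surjection splits, and its kernel is finite with zero fibers. It follows that $H\to H_E$ is an isomorphism when $E$ is persistent, and that every finite set containing $E$ is then persistent.
\end{remark}

Let $R$ be a domain and $Q=(R\otimes T)/L$ the quotient by a submodule. For a prime $\pp$ of $R$, put
\[
q_\pp(a)=\dim_{\kappa(\pp)}\kappa(\pp)\otimes_RQ_a .
\]
Thus $q_0$ is the generic Hilbert function. We call $Q$ {\em generically bounded} if there is $0\ne f\in R$ such that $q_\pp\le q_0$ whenever $f\notin\pp$.

The next lemma is a variant of the generic flatness theorem of Artin, Small and Zhang \cite{ASZ}. We follow their idea of building a noetherian test ring from infinitely many bad primes, but use a Kronecker function ring in place of their infinite affine blowup.

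\begin{lemma}\label{l:pid}
Suppose that $P\otimes T$ is noetherian for every principal ideal domain $P$ over $k$. If $R$ is a noetherian domain and $q_0$ has finite values, then $Q$ is generically bounded.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of primes $\pp$ with $q_\pp(a)>q_0(a)$ for some $a$. Every member of $\Sigma$ contains a minimal member, and $0\notin\Sigma$. So it suffices to show that there are only finitely many minimal members.

Suppose otherwise. Choose an ideal $\qq$ maximal among those contained in infinitely many minimal members of $\Sigma$. It is prime: if $xy\in\qq$, then infinitely many of these members contain $x$, or infinitely many contain $y$. Also $\qq\notin\Sigma$, so $q_\qq\le q_0$. Replace $R$ by $R/\qq$ and $Q$ by $Q/\qq Q$. We now have infinitely many primes $\pp_i$ with $q_{\pp_i}\not\le q_0$, and each nonzero element of $R$ lies in only finitely many of them.

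Let $K$ be the fraction field of $R$. Choose valuations $v_i\colon K^*\to\Z$ that are nonnegative on $R$ and have center $\pp_i$ \cite[II, 7.1.7]{EGA}. Extend $v_i$ to $K(z)$ by assigning to a polynomial the least value of its coefficients. Each nonzero $g\in K(z)$ has $v_i(g)=0$ for all but finitely many $i$. Set
\[
P=\{g\in K(z): v_i(g)\ge0\text{ for all }i\}\supseteq R[z].
\]
We claim that $P$ is a principal ideal domain. In a nonzero ideal, choose $g\ne0$ with $\sum_iv_i(g)$ minimal, and let $g'$ be another element of the ideal. Writing $g$ and $g'$ over a common denominator shows that, for large $N$,
\[
v_i(g+z^Ng')=\min(v_i(g),v_i(g'))\quad\text{for all }i.
\]
Minimality gives $v_i(g')\ge v_i(g)$ for all $i$, so $g'\in gP$.

The $P$-torsion of $P\otimes_RQ$ is stable under the operators. It is therefore finitely generated, and is killed by some $0\ne g\in P$. Choose $i$ with $v_i(g)=0$, and let $V$ be the localization of $P$ at the center of $v_i$. Every $V\otimes_RQ_a$ is torsion-free over the discrete valuation ring $V$. In such a module, elements that are independent modulo the maximal ideal are independent over $V$. Hence $q_{\pp_i}\le q_0$, a contradiction.
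\end{proof}

To pass to a uniform bound we use ultraproducts, in the manner of van den Dries and Schmidt \cite{DS}.

\begin{lemma}\label{l:ultra}
Let $k$ be noetherian and $K\otimes T$ noetherian for every field $K$. Suppose that $(R\otimes T)/L$ is generically bounded whenever $R$ is a domain of finite type over $k$ and $q_0\le h$. Then some finite set satisfies {\rm(g)}. If $T$ is locally finite, the hypothesis is needed only when $q_0=h$.
\end{lemma}

\begin{proof}
Suppose that for every finite $D$ there are a field $K_D$ and a submodule $L^D\in H(K_D)$ that is not generated in degrees $D$. Choose an ultrafilter on the set of finite subsets of $A$ that contains $\{D:D\supseteq D_0\}$ for every finite $D_0$. The phrase ``almost all'' refers to this ultrafilter.

Let $K$ be the ultraproduct of the $K_D$, and $Q_a^*$ the ultraproduct of the spaces $(K_D\otimes T_a)/L_a^D$. Then $\dim_KQ_a^*=h(a)$. The kernels of the natural maps $K\otimes T_a\to Q_a^*$ form a submodule $L$, of codimension at most $h(a)$ in degree $a$. If $T$ is locally finite, these maps are onto and equality holds.

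Choose finitely many homogeneous generators $g_j=\sum_lc_{jl}\otimes t_{jl}$ of $L$, and let $D_0$ be the set of their degrees. Let $R\subseteq K$ be the $k$-algebra generated by the $c_{jl}$. The same expressions generate a submodule of $R\otimes T$, whose quotient has the Hilbert function of $(K\otimes T)/L$ at the generic point. After inverting an element of $R$, we may assume that $q_\pp\le h$ for every $\pp$.

Since $R$ is finitely presented over $k$, the inclusion $R\to K$ is induced by homomorphisms $R\to K_D$, defined for almost all $D$. For almost all $D$, the images of the $g_j$ lie in $L^D$. They generate a submodule of codimension at most $h(a)$ in each degree $a$, so they generate $L^D$. Taking such a $D$ that contains $D_0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
Combine Lemmas~\ref{l:pid} and~\ref{l:ultra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
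Put $X=H_D$. Let $\QQ$ be the quotient of $\OO_X\otimes T$ by the submodule generated by the universal $L_D$. Each $\QQ_a$ is quasicoherent of finite type.

{\em Step 1: The image of $H$.} For finite $E\supseteq D$, the morphism $H_E\to X$ is projective. Its scheme-theoretic image $Z_E$ is therefore supported on its set-theoretic image. Let $Z$ be the scheme-theoretic intersection of the $Z_E$.

For $x\in Z$, the fibers of the $H_E$ over $x$ are nonempty, and they are compact Hausdorff in the constructible topology. So they contain a compatible system of points. This system defines an element of $H(K)$, where $K$ is the direct limit of the residue fields. By (g),
\begin{equation}\label{e:fiber}
\dim \QQ_a\otimes\kappa(x)=h(a)\quad\text{for all }a\in A.
\end{equation}
Conversely, any $x\in X$ satisfying \eqref{e:fiber} comes from $H(\kappa(x))$, and so lies in $Z$.

{\em Step 2: The closed embedding.} Let $X'\subseteq X$ be defined by the Fitting ideals $\Fit_{h(a)-1}(\QQ_a)$ for all $a\in A$, where $\Fit_{-1}=0$. A finite module is locally free of rank $m$ exactly when $\Fit_{m-1}$ vanishes and all fibers have dimension at most $m$. Thus $\gen{L_D}\in H(R)$ for every $R$-point $L_D$ of $Z\cap X'$.

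Conversely, let $L\in H(R)$. The morphism $L_D\colon\Spec R\to X$ factors through every $H_E$, and hence through $Z$. By \eqref{e:fiber} and Remark~\ref{r:nak}, we have $L=\gen{L_D}$, so the morphism also factors through $X'$. Therefore $H=Z\cap X'$.

{\em Step 3: Persistence.} Let $k$ be noetherian. By \eqref{e:fiber}, the set $|Z|$ is a closed subset of $X'$. The fibers of $\QQ_a$ on $X'$ have dimension at least $h(a)$. By semicontinuity, $|Z|$ is stable under generization in $X'$, and hence is open there. On the corresponding open subscheme $X''\subseteq X'$, each $\QQ_a$ is locally free of rank $h(a)$.

Choose $E$ so large that $|Z_E|=|Z|$ and the Fitting ideals with $a\in E$ define $X'$. Let $L_E\in H_E(R)$, with restriction $L_D$. For $a\in E$, the pullback of $\QQ_a$ has a locally free quotient of rank $h(a)$, so its ideal $\Fit_{h(a)-1}$ vanishes. Thus $L_D$ factors through $X''$, and $\gen{L_D}\in H(R)$. By Remark~\ref{r:nak}, this submodule agrees with $L_E$ in degrees $E$, so it equals $\gen{L_E}$.
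\end{proof}

\section{Constructing the Hilbert scheme of an algebra}\label{s:construct}

We return to a graded algebra $S$ over a noetherian ring $k$. Let $T$ be a finitely generated graded left module, and let $D_0$ be the set of degrees of a finite homogeneous generating set. We first construct $H$ over $Y=H_{D_0}$, and then study $Y$.

\begin{lemma}\label{l:zero}
Let $S$ be left and right noetherian. Then each $S_a$ is a finite $S_0$-module on either side, and each $T_a$ is a finite left $S_0$-module. If $S$ is strongly noetherian or generically projective, then $S_0$ has the same property.
\end{lemma}

\begin{proof}
A left $S_0$-submodule $N\subseteq S_a$ satisfies $SN\cap S_a=N$, so $S_a$ is noetherian over $S_0$. The same argument applies on the right, to $T$, and to $R\otimes S$. Finally, a finitely generated $R\otimes S_0$-module $N$ is an $R$-module direct summand of the finitely generated $R\otimes S$-module $S\otimes_{S_0}N$.
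\end{proof}

\begin{proposition}\label{p:relative}
Let $S$ be left and right noetherian, and let $D\supseteq D_0$ satisfy {\rm(g)}. Then $H$ is a closed subscheme of $H_D$, and $H\to Y$ is projective.
\end{proposition}

\begin{proof}
Let $\Spec B\subseteq Y$ be an affine open set, with universal submodule $L_{D_0}$. Consider the $B$-module with operators
\begin{equation}\label{e:TB}
T^B=(B\otimes T)/\gen{L_{D_0}}.
\end{equation}
It is locally finite. Indeed, for $b\in D_0$ write $S_{a-b}=\sum_is_{bi}S_0$ as a finite sum. Then $T_a^B=\sum_{b,i}s_{bi}T_b^B$, and each $T_b^B$ is finite over $B$.

Let $R$ be a $B$-algebra and $E\supseteq D_0$, allowing $E=A$. By Remark~\ref{r:nak}, an element of $H_E(R)$ restricts to $R\otimes_BL_{D_0}$ if and only if it contains that submodule. Hence $H_E\times_Y\Spec B$ is the Hilbert functor of $T_E^B$ over $B$.

The set $D$ satisfies (g) for $T^B$. By Theorem~\ref{t:embed}, the map $H\to H_D$ is a closed embedding over $\Spec B$. These closed subschemes glue to represent $H$, since $H$ is a Zariski sheaf. The modules $T_a^B$ also glue, to quasicoherent sheaves of finite type on $Y$. The scheme $H_D$ is closed in the product over $Y$ of their Grassmannians for $a\in D$, so it is projective over $Y$.
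\end{proof}

If $Y$ is noetherian, Theorem~\ref{t:embed} applied on a finite affine cover also gives a finite set $E$ with $H\cong H_E$, as in \cite[Theorem 3.6]{HS}.

To study $Y$ we use the following facts about rings that satisfy a standard polynomial identity; see \cite[Chapter 13]{MR} and \cite{Row}.
\begin{itemize}
\item[(P1)] (Amitsur--Levitzki.) The $m\times m$ matrices over a commutative ring satisfy the standard identity of degree $2m$.
\item[(P2)] (Posner, Formanek, Rowen.) Let $\Lambda$ be a prime ring satisfying a standard identity. Let $Z$ be its center and $\Phi$ the fraction field of $Z$. Then $\Phi\Lambda=\Phi\otimes_Z\Lambda$ is a finite-dimensional central simple $\Phi$-algebra. Every nonzero ideal of $\Lambda$ contains a nonzero element of $Z$, and $\Lambda_f$ is free of finite rank over $Z_f$ for some $0\ne f\in Z$.
\item[(P3)] (Razmyslov, Schelter.) In (P2), let $C_\infty\subseteq\Phi$ be generated over $Z$ by the coefficients of the characteristic polynomials of the elements of $\Lambda$, acting on $\Phi\Lambda$. Then $\Lambda$ contains a nonzero ideal of the {\em trace ring} $C_\infty\Lambda$.
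\item[(P4)] (Shirshov.) Suppose that a finitely generated algebra over a commutative ring $C$ satisfies the standard identity of degree $d$. If the words of length at most $d$ in its generators are integral over $C$, then it is a finite $C$-module.
\end{itemize}

Call a subalgebra $\Lambda'\subseteq\Lambda$ {\em dense} if, for every field $K$, the algebra $K\otimes\Lambda'$ maps onto every finite-dimensional quotient algebra of $K\otimes\Lambda$. The second part of the next result plays the role of finite generation of $S_0$. For a related commutative theorem, see Hashimoto \cite{Ha}.

\begin{proposition}\label{p:PI}
Let $\Lambda$ be a strongly noetherian $k$-algebra satisfying a standard identity.
\begin{itemize}
\item[(i)] $\Lambda$ has a finitely generated dense subalgebra.
\item[(ii)] If $\Lambda$ is generically projective, then it is finitely generated.
\end{itemize}
\end{proposition}

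\begin{proof}
The hypotheses pass to quotient algebras. By noetherian induction, we may assume that $\Lambda\ne0$ and that the assertions hold for its proper quotients.

{\em Step 1: Reduction to prime rings.} Suppose that $JI=0$ for nonzero ideals $I$ and $J$, and write $I=\sum_l\Lambda y_l$ as a finite sum. If a subalgebra $\Lambda'$ contains the $y_l$ and maps onto both $\Lambda/I$ and $\Lambda/J$, then
\[
I=\sum_l(\Lambda'+J)y_l\subseteq\Lambda',
\]
so $\Lambda'=\Lambda$. This proves (ii) in this case. For (i), take $\Lambda'$ to contain the $y_l$ and to have dense images in $\Lambda/I$ and $\Lambda/J$. The same calculation then applies in every finite-dimensional quotient of $K\otimes\Lambda$. From now on $\Lambda$ is prime, and we use the notation of (P2) and (P3).

{\em Step 2: Proof of {\rm(i)}.} For noetherian $R$, the ring $R\otimes\Lambda_f$ is noetherian and free over $R\otimes Z_f$. Hence $R\otimes Z_f$ is noetherian. Taking $R=k$ and then $R=Z_f$ shows that $Z_f\otimes Z_f$ is noetherian. The kernel of its multiplication map is therefore generated by finitely many elements $z_i\otimes1-1\otimes z_i$ with $z_i\in Z$. For the $k$-subalgebra $C_0$ generated by $f$ and the $z_i$, this gives
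\begin{equation}\label{e:epi}
Z_f\otimes_{C_0}Z_f=Z_f.
\end{equation}

Choose a finitely generated $\Lambda'$ that contains $C_0$ and a $Z_f$-basis of $\Lambda_f$, and has dense image in $\Lambda/f\Lambda$. A finite-dimensional quotient of $K\otimes\Lambda$ is the product of a factor on which $f$ is nilpotent and a factor on which $f$ is invertible. The two idempotents are polynomials in $f$, so we may treat the factors separately.

The algebra $K\otimes\Lambda'$ maps onto the first factor modulo $f$, and hence onto that factor. In the second factor, let $\bar C\subseteq\bar Z$ be the images of $K\otimes C_0$ and $K\otimes Z_f$. By \eqref{e:epi}, the inclusion $\bar C\to\bar Z$ is a finite epimorphism of commutative rings, so it is surjective. The chosen basis spans this factor over $\bar Z$, which proves (i).

{\em Step 3: Passage to the trace ring.} Assume now that $\Lambda$ is generically projective. Let $\Phi_0$ be the fraction field of $C_0$. By \eqref{e:epi} we have $\Phi\otimes_{\Phi_0}\Phi=\Phi$, so $\Phi_0=\Phi$. The cyclic $C_0\otimes\Lambda$-module $\Lambda$ thus has finite rank over $C_0$, and it becomes projective after inverting an element of $C_0$. A projective module of finite rank over a noetherian domain is finite, since an embedding in a free module involves only finitely many coordinates. Replacing $f$ by a nonzero multiple, we may assume that $\Lambda_f$ is a finitely generated algebra.

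Put $\Gamma=C_\infty\Lambda$. By (P2) and (P3), after enlarging $f$ again we have $f\Gamma\subseteq\Lambda$. Then $\Gamma\cong f\Gamma$ is a finite $\Lambda$-module, say
\[
\Gamma=\Lambda c_1+\cdots+\Lambda c_r,\qquad c_i\in C_\infty,\quad c_1=1.
\]
So $\Gamma$ is strongly noetherian. The algebra $\Gamma_f=\Lambda_f$ is finitely generated. So is $\Gamma/f\Gamma$, by the induction hypothesis for $\Lambda/f\Lambda$.

{\em Step 4: The trace ring is finitely generated.} Choose finitely generated subalgebras $C\subseteq C_\infty$ and $\Lambda_0\subseteq\Lambda$, with $f\in C$, such that $\Gamma'=C\Lambda_0$ satisfies
\[
\Gamma'_f=\Gamma_f,\qquad \Gamma=\Gamma'+f\Gamma.
\]
By the Cayley--Hamilton theorem and (P4), we can enlarge $C$ so that $\Gamma'$ is a finite $C$-module.

Let $\hat C$ be the $f$-adic completion of $C$, and write $\widetilde M=\hat C\otimes_CM$. The ring $\hat C$ is noetherian and flat over $C$. Hence $\widetilde\Gamma'\subseteq\widetilde\Gamma$, these rings agree after inverting $f$, and $f$ is a central nonzerodivisor in both. The ring $\widetilde\Gamma'$ is finite over $\hat C$, so it is noetherian and $f$-adically complete. The ring $\widetilde\Gamma$ is noetherian, being a quotient of $\hat C\otimes\Gamma$.

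Set $J=\bigcap_nf^n\widetilde\Gamma$. Iterating $\widetilde\Gamma=\widetilde\Gamma'+f\widetilde\Gamma$ and summing the resulting series in $\widetilde\Gamma'$ gives
\begin{equation}\label{e:sum}
\widetilde\Gamma=\widetilde\Gamma'+J.
\end{equation}
Let $u_1,\ldots,u_s$ generate $J\cap\widetilde\Gamma'$ as a left ideal of $\widetilde\Gamma'$. For each $l$, the left ideals $\widetilde\Gamma f^{-n}u_l$ of $\widetilde\Gamma$ increase with $n$, so they stabilize. Thus
\[
u_l=fe_lu_l\quad\text{for some }e_l\in\widetilde\Gamma.
\]
Choose a finitely generated algebra $\Gamma''$ between $\Gamma'$ and $\Gamma$ such that every $e_l$ lies in $\widetilde\Gamma''$. The left ideal $J''=\sum_l\widetilde\Gamma''u_l$ of $\widetilde\Gamma''$ then satisfies $J''=fJ''$. If $y\in J$, then for large $n$,
\[
f^ny\in J\cap\widetilde\Gamma'\subseteq J''=f^nJ'',
\]
so $y\in J''$. By \eqref{e:sum}, we have $\widetilde\Gamma=\widetilde\Gamma''$. Each element of $\Gamma/\Gamma''$ is killed by a power of $f$, so this module is unchanged by tensoring with $\hat C$. Therefore $\Gamma=\Gamma''$.

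{\em Step 5: Proof of {\rm(ii)}.} We argue as in the Artin--Tate lemma. Express the algebra generators of $\Gamma$ and the products $c_ic_j$ as $\Lambda$-linear combinations of the $c_l$. Let $\Lambda'\subseteq\Lambda$ be a finitely generated subalgebra that contains the coefficients used, contains the elements $fc_i$, and maps onto $\Lambda/f\Lambda$. Then $\Gamma=\sum_i\Lambda'c_i$, so $f\Gamma\subseteq\Lambda'$. Hence $\Lambda=\Lambda'+f\Lambda=\Lambda'$.
\end{proof}

\begin{lemma}\label{l:Y}
Let $S$ be left and right noetherian. If $S_0$ is finitely generated, then $Y$ is quasiprojective over $k$. If $S$ is strongly noetherian, then $Y$ is affine over a projective $k$-scheme; if $S$ is also generically projective, then $Y$ is quasiprojective.
\end{lemma}

\begin{proof}
Since $Y$ is closed in $\prod_{b\in D_0}H_{\{b\}}$, it suffices to treat one factor. We may assume that $m=h(b)>0$. Let $I\subseteq S_0$ be the ideal generated by the values of the standard polynomial of degree $2m$, and put $\Lambda=S_0/I$. By (P1), the ideal $I$ kills every quotient parametrized by $H_{\{b\}}$. So $H_{\{b\}}$ is the Hilbert functor of the finite $\Lambda$-module $\bar T=T_b/IT_b$.

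In every case of the statement, $\Lambda$ has a finitely generated dense subalgebra $\Lambda'$. Where quasiprojectivity is claimed, we can take $\Lambda'=\Lambda$. These assertions are clear if $S_0$ is finitely generated, and otherwise follow from Lemma~\ref{l:zero} and Proposition~\ref{p:PI}.

Fix finite generating sets of $\Lambda'$ and $\bar T$. Let $M_j\subseteq\bar T$ be spanned by the words of length at most $j$ in the former, applied to the latter. In an $m$-dimensional quotient of $K\otimes\bar T$, the $K$-spans of the $M_j$ increase strictly until they stabilize. By density, they then fill the quotient. Hence $M=M_{m-1}$ spans every such quotient.

By Nakayama's lemma, $M$ generates the quotient at every $R$-point. We obtain a morphism $H_{\{b\}}\to\Gr(M,m)$. It is affine, because the preimage of a standard chart is closed in a standard chart of $\Gr(\bar T,m)$. If $\Lambda'=\Lambda$, the coordinate ring of this preimage is generated by the matrix entries of the algebra generators and the coordinates of the module generators. Then $H_{\{b\}}$ is of finite type, and hence quasiprojective, as in \cite{No} and \cite[Theorem 2.2]{HS}.
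\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:bounded} gives a set $D\supseteq D_0$ satisfying (g). By Proposition~\ref{p:relative}, the functor $H$ is a projective $Y$-scheme. By Lemma~\ref{l:Y}, the scheme $Y$ is quasicompact with an ample invertible sheaf, so the same holds for $H$. That lemma also gives both assertions of quasiprojectivity. If $S_0$ is finite over $k$, then $T$ is locally finite by Lemma~\ref{l:zero}, so $Y$ and $H$ are projective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:filtered}]
The associated graded ring of $R\otimes S$ is a quotient of $R\otimes\gr S$, so $S$ is strongly noetherian. It remains to show that $S$ is generically projective.

Let $R$ be a noetherian domain and $M$ a finitely generated $R\otimes S$-module. Filter $M$ by means of a finite generating set, so that $\gr M$ is a quotient of $R\otimes(\gr S)^r$. By Lemma~\ref{l:pid}, after inverting one element $f\ne0$, no fiber dimension of any $\gr_nM$ exceeds its generic rank. These are finite modules over a domain, so they are projective. Hence $M_f\cong\bigoplus_n(\gr_nM)_f$ is projective.
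\end{proof}

\section{Necessity of the strongly noetherian condition}\label{s:converse}

The first three results of this section concern a locally finite module with operators, as in Section~\ref{s:general}. They lead from representability to condition (g), and from persistence to the noetherian property after base change.

\begin{lemma}\label{l:open}
Let $T$ be locally finite. If $H$ is a scheme, then every affine open set $U\subseteq H$ is the preimage of an open subset of $H_D$, for some finite $D$.
\end{lemma}

\begin{proof}
The scheme $H$ is separated, since its diagonal is the intersection of the closed subschemes $H\times_{H_D}H$. Put $G_a=\Gr(T_a,h(a))$, and let $G_a'$ be the disjoint union of the members of a finite affine open cover of $G_a$. Let $H_D'$ be the preimage of $H_D$ in $\prod_{a\in D}G_a'$. The schemes $H_D'$ are affine, and so is $H'=\varprojlim H_D'$.

An $R$-point of $H'$ is an element $L\in H(R)$ together with a lift of each $L_a$ to $G_a'$. So there is a morphism $H'\to H$. The preimage of $U$ is affine, hence quasicompact. It is therefore the preimage of an open set $W'\subseteq H_D'$ for some $D$. The image $W$ of $W'$ in $H_D$ is open.

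For $L\in H(K)$, the point $L_D$ lifts to $H_D'(K)$. Every such lift extends to a lift of $L$ to $H'(K)$, by choosing charts in the remaining degrees. Hence $L$ lies in $U$ if and only if $L_D$ lies in $W$.
\end{proof}

\begin{proposition}\label{p:scheme-g}
Let $k$ be of finite type over a field, and let $T$ be locally finite. Suppose that $T$ is noetherian and that $K\otimes T$ is noetherian for every field $K$. If $H$ is a scheme, then some finite set satisfies {\rm(g)}.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l:ultra}. Let $R$ be a domain of finite type over $k$, with fraction field $K$, and let $Q=(R\otimes T)/L$ have $q_0=h$. The proof of Hilbert's basis theorem by leading coefficients applies to modules with operators, so $R\otimes T$ is noetherian. Thus a single nonzero element of $R$ kills the torsion of $Q$. After inverting an element of $R$, we may assume that $Q$ is torsion-free and $R$ is normal.

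Choose an affine open neighborhood $U$ of the point $K\otimes_RL\in H(K)$. By Lemma~\ref{l:open}, it is the preimage of an open set $W\subseteq H_D$. Inverting another element, we may assume that $Q_a$ is free for $a\in D$, and that $L_D$ maps $\Spec R$ into $W$.

Let $V$ be a valuation ring of $K$ containing $R$, and let $L^V$ be the kernel of $V\otimes T\to K\otimes_RQ$. The components of the quotient by $L^V$ are finite and torsion-free over $V$, and hence free. So $L^V\in H(V)$. Its restriction to $D$ is $V\otimes_RL_D$, and therefore $L^V$ maps $\Spec V$ into $U$.

It follows that the homomorphism $\OO(U)\to K$ given by $K\otimes_RL$ has image in every such $V$. Since $R$ is normal, the image lies in $R$. Thus some $L'\in H(R)$ has the same generic fiber as $L$. Both have torsion-free quotients, so $L=L'$. In particular, $Q$ is generically bounded.
\end{proof}

\begin{proposition}\label{p:persist}
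Let $T$ be locally finite, and suppose that every $h$ has a persistent set. Then $R\otimes T$ is noetherian for every noetherian $R$.
\end{proposition}

\begin{proof}
By noetherian induction, we may assume that $R\ne0$ and that $(R/I)\otimes T$ is noetherian for every ideal $I\ne0$. If $xy=0$ with $x,y\ne0$, then $x(R\otimes T)$ is a quotient of $(R/yR)\otimes T$, and the assertion follows. So let $R$ be a domain.

Let $L\subseteq R\otimes T$ be a submodule, $h$ the generic Hilbert function of its quotient, and $E$ a persistent set for $h$. The submodule $L'=\gen{L_E}$ is finitely generated. Choose $f\ne0$ such that $(R\otimes T_a)/L_a$ becomes free over $R_f$ for all $a\in E$. By persistence, $L'_f\in H_T^h(R_f)$.

Put $Q=(R\otimes T)/L'$. Then $Q_f$ is torsion-free, and $L/L'$ has generic rank zero in every degree. So $L/L'$ lies in the $f$-power torsion submodule $\Theta\subseteq Q$. It suffices to prove that $\Theta$ is noetherian.

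Let $\Theta^{(n)}$ be the kernel of $f^n$ on $Q$. The images of these submodules in the noetherian module $Q/fQ$ stabilize. Hence $\Theta=\Theta^{(n)}+f\Theta$ for some $n$, and so $f^n\Theta=f^{n+1}\Theta$. Each component $\Theta_a$ is finite over $R$, and is thus killed by a power of $f$. Therefore $f^n\Theta=0$. Since $\Theta\cap f^nQ=f^n\Theta$, the module $\Theta$ embeds in the noetherian module $Q/f^nQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Corollary~\ref{c:filtered}, applied to $S$ and its opposite algebra, shows that (a) implies (b). Clearly (b) implies (c), and (a) implies (d). By Theorem~\ref{t:bounded}, (d) implies (e).

For the remaining implications we work on the left. Suppose that, for $T=S$ or for $T=S\oplus S$, every $h$ has a set satisfying (g). By Theorem~\ref{t:embed} and Proposition~\ref{p:persist}, the homogeneous left ideals of $R\otimes S$ then satisfy the ascending chain condition for every noetherian $R$. Passing to leading homogeneous terms gives the same condition for all left ideals. So it is enough to deduce (g) from each of (c) and (e).

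{\em Assume {\rm(c)}.} By Proposition~\ref{p:scheme-g}, we need only show that every homogeneous left ideal $J\subseteq K\otimes S$ is finitely generated. Suppose not, and let $S_+$ be the ideal of elements of positive degree. Then $J/S_+J$ is nonzero in an infinite set $\Omega$ of degrees. Choose a homogeneous subspace $J'$ between $S_+J$ and $J$ such that $\dim_K(J/J')_n=1$ for all $n\in\Omega$.

Every homogeneous subspace between $J'\oplus J'$ and $J\oplus J$ is a submodule. So each choice of lines
\[
\ell_n\subseteq(J/J')_n\oplus(J/J')_n,\qquad n\in\Omega,
\]
gives a $K$-point of $H_{S\oplus S}^h$, where $h$ does not depend on the choice. Fix one such point and an affine open neighborhood $U$ of it, and take $D$ as in Lemma~\ref{l:open}. Varying a single $\ell_n$ with $n\notin D$ defines a morphism $\PP^1_K\to U$ that is injective on $K$-points. But a morphism from $\PP^1_K$ to an affine scheme factors through $\Spec K$. This is a contradiction.

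{\em Assume {\rm(e)}.} We use a specialization argument of de Jong; see \cite[\S5]{ASZ}. Let $D$ be a finite set of degrees in which all members of $H_S^h(\bar k)$ are generated, and let $L\in H_S^h(K)$. Extending $K$, we may assume that it contains $\bar k$. By the extension theorem for places, $K$ has a valuation ring $V\supseteq\bar k$ with residue field $\bar k$.

The ideal $L^V=L\cap(V\otimes S)$ lies in $H_S^h(V)$, and its components are finite over $V$. Its reduction is generated in degrees $D$. By Nakayama's lemma in each degree, so is $L^V$, and hence so is $L$. Thus $D$ satisfies (g).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Proposition~\ref{p:relative} and Lemma~\ref{l:Y} show that (c) implies (b), and clearly (b) implies (a). Assume (a). By Lemma~\ref{l:Y}, the scheme $Y$ is covered by finitely many open sets $\Spec B$ of finite type over $k$. The Hilbert functor of the module $T^B$ in \eqref{e:TB} is an open subscheme of $H$. The modules $T^B$ and $K\otimes_BT^B$ are noetherian, being quotients of $B\otimes T$ and $K\otimes T$. So Proposition~\ref{p:scheme-g} gives a set satisfying (g) for each $T^B$. The union of these sets with $D_0$ satisfies (c).
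\end{proof}

\section{Further Hilbert schemes}\label{s:other}

\subsection{Invariant Hilbert schemes}

Let $k$ be an algebraically closed field of characteristic zero. Alexeev and Brion \cite{AB} extended the multigraded Hilbert scheme of a polynomial ring to actions of reductive groups; see also \cite{Br}. Our construction removes commutativity from their theorem as well.

\begin{theorem}
Let a reductive group $G$ act rationally on a strongly noetherian, generically projective $k$-algebra $S$. Let $T$ be a finitely generated left $S$-module with a compatible rational $G$-action. Fix $h(V)\in\N$ for each simple $G$-module $V$. The functor of $G$-equivariant quotient modules $Q$ of $R\otimes T$ such that every $\Hom_G(V,Q)$ is locally free of rank $h(V)$ is a quasiprojective scheme.
\end{theorem}

\begin{proof}
Take the simple $G$-modules as degrees, and put $T_V=(T\otimes V^*)^G$. Let the operators $T_V\to T_W$ be given by
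\[
S_{VW}=(S\otimes\Hom(V^*,W^*))^G.
\]
By complete reducibility, submodules in the sense of Section~\ref{s:general} correspond to $G$-stable $R\otimes S$-submodules of $R\otimes T$. So Theorem~\ref{t:bounded} applies.

For a finite-dimensional $G$-module $U$, the Reynolds operator makes the algebra $(S\otimes\End U)^G$ a bimodule direct summand of the matrix ring $S\otimes\End U$. As in Lemma~\ref{l:zero}, this algebra of invariants is strongly noetherian and generically projective. Taking $U=V^*$ gives these properties for $S_{VV}$. Taking $U=V^*\oplus W^*$ shows that the corner $S_{VW}$ is finite over $S_{VV}$ on the right and over $S_{WW}$ on the left. Since $T$ is a quotient of a finite sum of modules $S\otimes V$, each $T_W$ is finite over $S_{WW}$.

These are the properties used in Proposition~\ref{p:relative} and Lemma~\ref{l:Y}. Their proofs apply with $S_{VV}$ in place of $S_0$ in degree $V$, and $S_{VW}$ in place of $S_{a-b}$.
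\end{proof}

For example, let $(\mathfrak g,G)$ be a Harish-Chandra pair with $G$ reductive, and take $S=U(\mathfrak g)$. The quotients of a finitely generated $(\mathfrak g,G)$-module with prescribed finite $G$-multiplicities then form a quasiprojective scheme.

\subsection{Modules over categories}

Theorems~\ref{t:bounded} and~\ref{t:embed} apply to any functor $T$ from a small category to finite modules over a noetherian ring $k$. If $R\otimes T$ is noetherian for every principal ideal domain $R$, then the locally free quotients of $T$ with given ranks form a projective scheme, determined by finitely many objects of the category. Finitely generated FI-modules satisfy this hypothesis, since they are noetherian over every noetherian ring \cite{CEFN}.

\begin{thebibliography}{99}

\bibitem{AB} V.~Alexeev and M.~Brion, Moduli of affine schemes with reductive group action, {\em J. Algebraic Geom.} {\bf 14} (2005), 83--117.

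\bibitem{ASZ} M.~Artin, L.~W.~Small and J.~J.~Zhang, Generic flatness for strongly noetherian algebras, {\em J. Algebra} {\bf 221} (1999), 579--610.

\bibitem{AZ} M.~Artin and J.~J.~Zhang, Abstract Hilbert schemes, {\em Algebr. Represent. Theory} {\bf 4} (2001), 305--394.

\bibitem{Br} M.~Brion, Invariant Hilbert schemes, in {\em Handbook of Moduli}, International Press, 2013; arXiv:1102.0198.

\bibitem{CEFN} T.~Church, J.~S.~Ellenberg, B.~Farb and R.~Nagpal, FI-modules over Noetherian rings, {\em Geom. Topol.} {\bf 18} (2014), 2951--2984.

\bibitem{DS} L.~van den Dries and K.~Schmidt, Bounds in the theory of polynomial rings over fields. A nonstandard approach, {\em Invent. Math.} {\bf 76} (1984), 77--91.

\bibitem{EGA} A.~Grothendieck and J.~Dieudonn\'e, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique} I, Springer, 1971; II, {\em Publ. Math. IH\'ES} {\bf 8} (1961).

\bibitem{HS} M.~Haiman and B.~Sturmfels, Multigraded Hilbert schemes, {\em J. Algebraic Geom.} {\bf 13} (2004), 725--769.

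\bibitem{Ha} M.~Hashimoto, A pure subalgebra of a finitely generated algebra is finitely generated, {\em Proc. Amer. Math. Soc.} {\bf 133} (2005), 2233--2235.

\bibitem{KRS} D.~S.~Keeler, D.~Rogalski and J.~T.~Stafford, Na\"ive noncommutative blowing up, {\em Duke Math. J.} {\bf 126} (2005), 491--546.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, {\em Noncommutative Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem{NS} T.~A.~Nevins and S.~J.~Sierra, Moduli spaces for point modules on na\"ive blowups, {\em Algebra Number Theory} {\bf 7} (2013), 795--834.

\bibitem{No} M.~V.~Nori, Appendix to C.~S.~Seshadri, Desingularisation of the moduli varieties of vector bundles on curves, in {\em Proc. Internat. Sympos. Algebraic Geometry (Kyoto, 1977)}, Kinokuniya, 1978.

\bibitem{Pi} D.~Piontkovski, Linear equations over noncommutative graded rings, {\em J. Algebra} {\bf 294} (2005), 346--372. Numbering follows arXiv:math/0404419.

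\bibitem{Ro} D.~Rogalski, Generic noncommutative surfaces, {\em Adv. Math.} {\bf 184} (2004), 289--341.

\bibitem{Row} L.~H.~Rowen, {\em Polynomial Identities in Ring Theory}, Academic Press, 1980.

\end{thebibliography}

\end{document}
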